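\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{One equation for a subgaussian orthonormal system\\ with Sidon constant of order $\sqrt n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pisier constructed real orthonormal martingale differences, bounded by $1+\eps$, whose first $n$ terms have Sidon constant of the largest possible order $\sqrt n$. We give a simpler proof. The system and its partial sums $S_n$ are defined, up to random signs, by the equation
\[
\varphi_{n+1}^2+aS_n^2/n=1+a .
\]
Dropping a term gives boundedness, taking expectations gives normalization, and Cauchy--Schwarz gives $|S_n|=O(\sqrt n)$. No stopping rule, tail estimate or renormalization is needed. An independent appendix gives short proofs of Pisier's two results on unions of Sidon systems, and lowers the number of tensor factors in the second from four to three.
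\end{abstract}

\section{The theorem and its known proofs}

The \emph{Sidon constant} of a family $(\varphi_k)$ of bounded functions on a probability space is the least $C$ such that
\[
\sum|x_k|\le C\Big\|\sum x_k\varphi_k\Big\|_\infty
\]
for all finitely supported scalar sequences $(x_k)$. The family is \emph{Sidon} if $C<\infty$. For $n$ orthonormal functions, $C\le\sqrt n$ by Cauchy--Schwarz.

For characters of a compact abelian group, being Sidon is equivalent to being subgaussian, by theorems of Rudin and Pisier. Bourgain and Lewko \cite{BL} showed that subgaussian does not imply Sidon for general bounded orthonormal systems. Their example uses Rudin--Shapiro type polynomials and has Sidon constant at least $c\sqrt{\log n}$. The main theorem of Pisier's note \cite{P} gives the optimal order.

\begin{theorem}[Pisier {\cite[Theorem 1]{P}}]\label{main}
For every $\eps>0$ there are $\delta_\eps>0$ and a real orthonormal martingale difference sequence $(\varphi_n)_{n\ge1}$ such that:
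\begin{enumerate}
\item[(i)] $\|\varphi_n\|_\infty\le1+\eps$ for all $n$;
\item[(ii)] $(\varphi_n)$ is subgaussian, with $\E e^{\sum x_n\varphi_n}\le e^{(1+\eps)^2\sum x_n^2/2}$ for every finite real sequence $(x_n)$;
\item[(iii)] for every $n\ge1$, the Sidon constant $C_n$ of $\varphi_1,\dots,\varphi_n$ satisfies $C_n\ge\delta_\eps\sqrt n$.
\end{enumerate}
In particular, $(\varphi_n)$ is not Sidon.
\end{theorem}

The simplest earlier proofs that I know are the two in \cite{P}. Pisier pauses a random walk whenever it is outside $[-c\sqrt n,c\sqrt n]$, and bounds the paused walk by induction. He then estimates the probability of a pause by Azuma's inequality, chooses $c=c_\eps$ to make it small, and divides each increment by its $L_2$ norm. Maurey's variant fixes $n$ and uses a stopping time and L\'evy's maximal inequality.

\paragraph{What is new.}
We keep Pisier's idea of multiplying random signs by predictable factors so that the partial sums stay of size $\sqrt n$. The new point is to make the squared step an \emph{affine function of $S_n^2$}. Its expectation is then known exactly from orthogonality, and the same formula confines the walk. This removes the cutoff events, the estimate of their probabilities, the choice of a threshold and the renormalization. Replacing Azuma's inequality by Chebyshev's in \cite{P} would leave all four steps in place.

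\section{The proof}\label{proof}

Put $a=\min(1,2\eps)$, so that $1+a\le(1+\eps)^2$. Let $r_1,r_2,\dots$ be independent uniform signs. Writing $S_n=\varphi_1+\dots+\varphi_n$, define
\[
\varphi_1=r_1,\qquad \varphi_{n+1}=r_{n+1}\sqrt{1+a-aS_n^2/n}\quad(n\ge1),
\]
so that
\begin{equation}\label{ellipse}
\varphi_{n+1}^2+\frac{aS_n^2}{n}=1+a .
\end{equation}

\emph{The square roots exist}, that is,
\begin{equation}\label{bound}
aS_n^2\le(1+a)n .
\end{equation}
This is clear for $n=1$. If it holds for $n$, then $\varphi_{n+1}$ is defined, and Cauchy--Schwarz gives
\[
a(S_n+\varphi_{n+1})^2\le\Big(\frac{aS_n^2}{n}+\varphi_{n+1}^2\Big)(n+a)=(1+a)(n+a)\le(1+a)(n+1).
\]

\emph{Orthonormality.} Each $\varphi_n$ is $r_n$ times a function of $r_1,\dots,r_{n-1}$. So the $\varphi_n$ are martingale differences, and hence orthogonal. We have $\E\varphi_1^2=1$. If $\varphi_1,\dots,\varphi_n$ have norm one, then $\E S_n^2=n$, and \eqref{ellipse} gives $\E\varphi_{n+1}^2=1$.

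\emph{The three properties.} By \eqref{ellipse}, $\varphi_n^2\le1+a$, which gives (i). For real $x$,
\[
\E\big[e^{x\varphi_n}\mid r_1,\dots,r_{n-1}\big]=\cosh(x|\varphi_n|)\le e^{(1+a)x^2/2},
\]
and iterating gives (ii), as in Azuma's argument \cite{A}. Finally, the coefficients $x_1=\dots=x_n=1$ and \eqref{bound} give (iii):
\[
C_n\ge\frac{n}{\|S_n\|_\infty}\ge\sqrt{\frac a{1+a}}\,\sqrt n .
\]
This completes the proof of Theorem \ref{main}. \qed

\section{Remarks}

\paragraph{Related constructions.}
For $a=0$ the recursion gives the Rademacher system. For $a=1$ it has a geometric meaning. Start a planar walk at $Z_1=\pm e^{i\pi/4}$ and take unit steps perpendicular to the current position, to the left or right at random. Then $|Z_n|=\sqrt n$, as in the spiral of Theodorus, and $(S_n)$ has the law of $(\sqrt2\operatorname{Re}Z_n)$. In continuous time, martingales with diffusion coefficient proportional to $\sqrt{b(t)^2-x^2}$ are known as martingales with uniform marginals; see Madan and Yor \cite{MY} and Brigo, Jeanblanc and Vrins \cite{BJV}. Our recursion is a discrete relative of these, but uses no result about them.

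\paragraph{The other form of subgaussianity.}
Pisier defines $\beta$-subgaussian by requiring $\E\exp(|\sum x_n\varphi_n|^2/\beta^2)\le e$ whenever $\sum|x_n|^2\le1$. It is standard, and used in \cite{P} too, that (ii) implies this. For completeness, suppose $Y$ is real and $\E e^{tY}\le e^{\sigma^2t^2/2}$ for all real $t$. With an independent standard Gaussian $g$,
\begin{equation}\label{square}
\E e^{Y^2/(4\sigma^2)}=\E e^{gY/(\sqrt2\sigma)}\le\E e^{g^2/4}=\sqrt2 .
\end{equation}
Apply this with $\sigma^2=2\ge1+a$ to the real and imaginary parts of $\sum x_n\varphi_n$. Cauchy--Schwarz then shows that our system is $4$-subgaussian.

\paragraph{The dependence on $\eps$.}
Theorem \ref{main}, as stated in \cite{P}, asks only for some $\delta_\eps>0$. As $\eps\to0$, Section \ref{proof} gives $\delta_\eps\sim\sqrt{2\eps}$, while the constants in Pisier's proof give the better order $(\log(1/\eps))^{-1/2}$. Our method also gives that order, at the cost of a normalization.

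Define $\lambda>0$ by $1-\sqrt2e^{-\lambda}=(1+\eps)^{-2}$, and put
\[
U_0=0,\qquad d_n=r_n\Big(1-e^{U_{n-1}^2/(4n)-\lambda}\Big)^{1/2},\qquad U_n=U_{n-1}+d_n .
\]
If $U_{n-1}^2\le4\lambda n$, then $d_n$ is defined, and $1-e^{-u}\le u$ gives $d_n^2+U_{n-1}^2/(4n)\le\lambda$. By Cauchy--Schwarz, $U_n^2\le\lambda(4n+1)$, so the recursion continues. Since $|d_k|\le1$, inequality \eqref{square} applies to $U_{n-1}$ with $\sigma^2=n$ and gives $\E d_n^2\ge(1+\eps)^{-2}$. Thus $d_n/\|d_n\|_2$ satisfies (i) and (ii). The coefficients $x_k=\|d_k\|_2$ give (iii) with $\delta_\eps=(1+\eps)^{-1}(5\lambda)^{-1/2}$, and $\lambda=\log(1/\eps)+O(1)$ as $\eps\to0$.

\appendix
\section{Unions of Sidon systems}

Drury \cite{D} proved that the union of two Sidon sets of characters is Sidon. The note \cite{P} contains one negative and one positive result on extending this to general systems. Both have short direct proofs. Nothing in this appendix is needed for Theorem \ref{main}.

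\subsection{The union need not be Sidon}

The following is Pisier's corollary of Theorem \ref{main}, with an explicit constant. We again make the conditional variance an affine function of the squared partial sum.

\begin{proposition}\label{union}
There are two sequences of independent uniform signs, with orthogonal spans, such that the first $n$ terms of both together have Sidon constant at least $n/\lceil\sqrt n\,\rceil$ for every $n\ge1$.
\end{proposition}

\begin{proof}
Put $q_n=\lceil\sqrt n\,\rceil$ and $V_0=0$. At step $n$, choose a sign $\theta_n$ that equals $1$ with conditional probability
\[
p_n=\frac{q_n^2-V_{n-1}^2}{2q_n^2-(n-1)} .
\]
Then take a fresh uniform sign $r_n$ and put $V_n=V_{n-1}+(r_n+\theta_nr_n)/2$.

By induction, $V_n$ is an integer with $|V_n|\le q_n$ and $\E V_n^2=n/2$. Indeed, these facts for $n-1$ give $0\le p_n\le1$ and $\E V_n^2-\E V_{n-1}^2=\E p_n=1/2$. Also, the walk moves by at most one, and does not move if $|V_{n-1}|=q_n$.

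Both $r_n$ and $\theta_nr_n$ are uniform signs given the earlier steps. So each of $(r_n)$ and $(\theta_nr_n)$ is an independent sequence, and terms with different indices are orthogonal. Terms with the same index are orthogonal because $\E\theta_n=2\E p_n-1=0$. The $2n$ functions with index at most $n$ sum to $2V_n$, which gives the bound.
\end{proof}

\subsection{Three tensor factors suffice}

A set $\Lambda\subset L_\infty(T,m)$, where $m$ is a probability measure, is \emph{$\otimes^k$-Sidon} if the functions $f(t_1)\cdots f(t_k)$, $f\in\Lambda$, form a Sidon family on $T^k$. It is \emph{Rademacher--Sidon} with constant $C$ if $\sum|x_f|\le C\,\E\|\sum\pm x_ff\|_\infty$ for all finite sums, with independent uniform signs.

Pisier \cite{P0,P} proved the next theorem for $k\ge4$. The cases $k=2,3$ are left open in \cite{P} for (a) and in \cite[Section 10]{BL} for (b). To my knowledge the case $k=3$ is new. We do not decide $k=2$.

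\begin{theorem}\label{three}
Suppose that $0<\delta\le\|f\|_2\le\|f\|_\infty\le1$ for all $f\in\Lambda$, and that either
\begin{enumerate}
\item[(a)] $\Lambda=\Lambda_1\cup\Lambda_2$, where $\Lambda_1\perp\Lambda_2$ and both have Sidon constant at most $C$; or
\item[(b)] $\Lambda$ is orthogonal and Rademacher--Sidon with constant $C$.
\end{enumerate}
Then $\Lambda$ is $\otimes^3$-Sidon with constant at most $22(C/\delta)^3$, and is $\otimes^k$-Sidon for every $k\ge3$.
\end{theorem}

Any uniform bound on $\|f\|_\infty$ reduces to $1$ by scaling. As in \cite{D,BL,P}, we use a Riesz product and control its higher terms by Parseval's identity. The saving comes from putting the third variable into the coefficients of the Riesz product.

\begin{proof}
Fix distinct $f_1,\dots,f_N\in\Lambda$ and scalars $x_i$. Put
\[
X=\sum|x_i|,\qquad M=\Big\|\sum x_i\,f_i\otimes f_i\otimes f_i\Big\|_\infty .
\]
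For each $z\in\{-1,1\}^N$ let $\mu_z$ be a linear functional on $L_\infty(T)$ of norm at most $C$, to be chosen below. Write $z^A=\prod_{j\in A}z_j$, expand $\mu_z(f_i)=\sum_Ac_i(A)z^A$, and put $c_{ij}=c_i(\{j\})$. By Parseval, $\sum_A|c_i(A)|^2\le C^2$. We claim that for $|s_j|\le1$ and $0<\eta\le1$,
\begin{equation}\label{key}
\Big|\sum_{i,j}x_is_jc_{ij}^2\int f_i\overline{f_j}\,dm\Big|\le2C^2\big(M/\eta+\eta^2X\big).
\end{equation}

For almost every $t$ we have $\|\sum x_if_i(t)\,f_i\otimes f_i\|_\infty\le M$. Applying $\mu_z$ in one variable and then $\mu_w$ in the other gives
\[
\Big|\sum_ix_if_i(t)\mu_z(f_i)\mu_w(f_i)\Big|\le C^2M .
\]
For $b\in[-1,1]^N$, average over $(z,w)$ with the probability density $\prod_j(1+b_jz_jw_j)$. This shows that the polynomial
\[
P(b)=\sum_Ab^A\sum_ix_if_i(t)c_i(A)^2
\]
is bounded by $C^2M$ on $[-1,1]^N$. The moduli of its coefficients sum to at most $C^2X$. So its linear part $L(b)$ differs from $(P(\eta b)-P(-\eta b))/(2\eta)$ by at most $\eta^2C^2X$. Hence $|L(b)|\le C^2(M/\eta+\eta^2X)$ on $[-1,1]^N$, and twice this bound holds for complex $b_j$ with $|b_j|\le1$. Taking $b_j=s_j\overline{f_j(t)}$ and integrating in $t$ proves \eqref{key}.

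In case (a), use Hahn--Banach to choose $\mu_z$ with $\mu_z(f_i)=z_i$ whenever $f_i\in\Lambda_1$. Choose $s_j$ with $s_jx_j=|x_j|$ if $f_j\in\Lambda_1$, and $s_j=0$ otherwise. In \eqref{key}, the terms with $f_i\in\Lambda_2$ vanish by orthogonality. For $f_i\in\Lambda_1$ we have $c_{ii}=1$ and $c_{ij}=0$ for $j\ne i$. So the left side is at least $\delta^2\sum_{f_i\in\Lambda_1}|x_i|$. Adding the same estimate for $\Lambda_2$ gives
\begin{equation}\label{last}
\delta^2X\le4C^2\big(M/\eta+\eta^2X\big).
\end{equation}

In case (b), choose $\mu_z$ with $\mu_z(\sum z_ix_if_i)=C\|\sum z_ix_if_i\|_\infty$. Averaging over $z$ gives $\sum x_ic_{ii}\ge X$, so $\sum|x_i||c_{ii}|^2\ge X$ by Cauchy--Schwarz. Choose unimodular $s_i$ with $s_ix_ic_{ii}^2\ge0$. By orthogonality the left side of \eqref{key} is at least $\delta^2X$, and \eqref{last} holds again.

Since $C\ge1\ge\delta$, we may take $\eta=\delta/(4C)$ in \eqref{last}. This gives $X\le\frac{64}3(C/\delta)^3M$.

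Finally, suppose $\Lambda$ is $\otimes^k$-Sidon with constant $D$. Apply this to the coefficients $x_if_i(t)$ and integrate in $t$. Since $\|f_i\|_1\ge\|f_i\|_2^2\ge\delta^2$, the set $\Lambda$ is $\otimes^{k+1}$-Sidon with constant at most $D/\delta^2$.
\end{proof}

\end{document}
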